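# Sharp conditions for the second order asymptotics of the number of ε-misses

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $Q_\varepsilon$ count the sample sizes at which an estimator of a mean is at least $\varepsilon$ from its target. Hjort and Fenstad (1995) gave a formula for the limit of the expected difference between the counts for a shrinkage estimator and for the sample mean. They assumed a non-lattice distribution with four moments and left out an initial stretch of sample sizes. We show that, with a suitable initial stretch left out, the formula holds if and only if the characteristic function satisfies $t^2(1-|f(t)|)\to\infty$. Three moments suffice, and two in the symmetric case. The non-lattice assumption is therefore not enough: every three-point distribution is a counterexample. Under a slightly stronger integral condition, which is optimal as a growth condition and much weaker than Cramér's, all sample sizes may be counted. With four moments we then also find $\mathrm EQ_\varepsilon$ itself up to $o(1)$. For lattice data the expected difference can grow like $\varepsilon^{-1/2}$, but randomising the tolerance restores the formula. Both conclusions apply to the binomial problem, which had been left open.

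**Key words:** *asymptotic relative deficiency, Cramér's condition, Hsu–Robbins series, lattice distributions, shrinkage estimators, the number of ε-misses*

## 1. Introduction.

Let $X_1,X_2,\ldots$ be i.i.d. with mean $\xi$ and variance $\sigma^2\in(0,\infty)$, and consider the estimators
$$\hat\xi_n(c,d)=\frac{n\bar X_n+cd}{n+c},\qquad c>-1 .$$
Write $Q_{\varepsilon,N}(c,d)$ for the number of $n\ge N$ with $|\hat\xi_n(c,d)-\xi|\ge\varepsilon$. Its mean is finite (Hsu and Robbins, 1947). For the sample mean, $\varepsilon^2\mathrm EQ_{\varepsilon,1}\to\sigma^2$ (Heyde, 1975), and Hjort and Fenstad (1992) extended this first order theory to general estimators.

First order theory does not separate the choices of $(c,d)$. Following the deficiency idea of Hodges and Lehmann (1970), Hjort and Fenstad (1995) therefore studied
$$\Delta_{\varepsilon,N}=\mathrm E\{Q_{\varepsilon,N}(c,d)-Q_{\varepsilon,N}(0,0)\}.$$
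Their main result, with $b=c(\xi-d)$ and $\gamma$ the skewness, is that
$$\Delta_{\varepsilon,N}\to\lambda_0=\frac{b^2}{\sigma^2}-2c+\frac{2\gamma}{3}\frac b\sigma \tag{1.1}$$
when $\varepsilon\to0$, $N\to\infty$ and $N\varepsilon^2\to0$. For $N=a/\varepsilon^2$ their limit is
$$\lambda_a=2\lambda_0\{1-\Phi(\sqrt a/\sigma)\}-\frac{2\gamma}{3}\frac b\sigma\,\frac{\sqrt a}{\sigma}\,\phi(\sqrt a/\sigma). \tag{1.2}$$
They assume a finite fourth moment and a non-lattice distribution. Their argument uses an Edgeworth expansion with remainder $O(n^{-3/2})$, which these assumptions do not provide. It covers neither $N=1$ nor lattice data.

The formulae (1.1) and (1.2) are theirs, and our aim is to find out when they are true. Let $f(t)=\mathrm E\exp\{it(X_1-\xi)\}$. Besides finite variance, the moment condition we need is
$$\operatorname{Im}f(t)=-\tfrac16\gamma\sigma^3t^3+o(t^3)\quad\text{as }t\to0. \tag{M}$$
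This holds when $\mathrm E|X_1|^3<\infty$, and it holds with $\gamma=0$ for every symmetric distribution. The two smoothness conditions that matter are
$$t^2\{1-|f(t)|\}\to\infty\quad\text{as }t\to\infty, \tag{C1}$$
$$\int_1^\infty\Big\{1-\max_{1\le t\le T}|f(t)|\Big\}^{-1/2}\,\frac{dT}{T^2}<\infty. \tag{C2}$$
Cramér's condition $\limsup|f(t)|<1$ implies (C2), and so does the bound $1-|f(t)|\ge t^{-2}(\log t)^{2+\eta}$ for large $t$, with $\eta>0$. In turn (C2) implies (C1), as is seen from the tail of the integral.

In Section 2 we prove that (C1) is necessary and sufficient for (1.2), and that it is necessary for (1.1) wherever the count starts. We also prove that under (C2) the count may start at $N=1$, with an explicit correction for atoms. Section 3 has applications and shows that (C2) is the optimal growth condition for the full count. Lattice data are treated in Section 4, and Section 5 gives the constant term in $\mathrm EQ_{\varepsilon,1}$. One question is left open: for the full count we have no exact criterion among distributions that satisfy (C1) but not (C2).

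The closest work on smoothness conditions concerns a single sample size. Bobkov (2018) related the Edgeworth remainder to the decay of $1-|f|$, up to logarithmic factors. Dolgopyat and Fernando (2023) described the remainder for distributions with finitely many atoms. An exact criterion leaves no room for logarithmic losses, and we avoid them by a level set argument of the kind used for concentration functions by Halász (1977). The other main device, summing over $n$ inside a Fourier integral, is classical in renewal theory.

For $\mathrm EQ_{\varepsilon,1}(0,0)-\sigma^2/\varepsilon^2$, Klesov (1994) found the limit $-\frac12$ in the normal case. He and Xie (2013) showed that this difference is at most of order $1/\varepsilon$ under a third moment.

## 2. General results for a mean.

Let $P_n$ be the distribution of $S_n=\sum_{i\le n}(X_i-\xi)$. Since $\hat\xi_n(c,d)-\xi=(S_n-b)/(n+c)$,
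$$\Delta_{\varepsilon,N}(b,c)=\sum_{n\ge N}D_n,\qquad D_n=P_n\{|x|<n\varepsilon\}-P_n\{|x-b|<(n+c)\varepsilon\}.$$
We take $b\in\mathbb R$ and $c>-1$ as the parameters; when $c\neq0$, every $b$ corresponds to some $d$. We can also write
$$D_n=\pm P_n(I_++n\varepsilon)\pm P_n(I_--n\varepsilon), \tag{2.1}$$
where $I_\pm$ is a half-open interval with end points $0$ and $b\pm c\varepsilon$. Neither these intervals nor the signs depend on $n$.

Unless otherwise stated, the proofs are written for $\sigma=1$, which is only a change of scale. Constants $C$ may depend on the distribution and on $b,c$, but not on $n$ or $\varepsilon$. Three lemmas come before the main results.

**Lemma 1.** *For fixed $K$ and all small $\varepsilon$,*
$$\Pr\{|S_n\pm n\varepsilon|\le K\}\le C_K\,n^{-1/2}\min\{1,(n\varepsilon^2)^{-1}\}, \tag{2.2}$$
$$\sup_x\sum_{n\ge1}\Pr\{x\le S_n\pm n\varepsilon\le x+1\}\le C/\varepsilon. \tag{2.3}$$

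**Proof:** The concentration inequality for non-degenerate i.i.d. sums (Petrov, 1975, Ch. III) says that
$$\sup_x P_n[x,x+1]\le Cn^{-1/2}. \tag{2.4}$$
This gives (2.2) for $n\varepsilon^2\le1$. For larger $n$, split $S_n$ into two independent halves. On the event in (2.2), one half is at least $n\varepsilon/4$ in absolute value, which has probability at most $16/(n\varepsilon^2)$. Given that half, the other must fall in an interval of length $2K$, and (2.4) applies.

Stopping the walk at its first visit to $[x,x+1]$ bounds the sum in (2.3) by $\sum_{n\ge0}\Pr\{|S_n\pm n\varepsilon|\le1\}$. This is $O(1/\varepsilon)$ by (2.2). □

Choose $t_0\in(0,\frac12]$ such that $|f(t)|\le e^{-t^2/4}$ for $|t|\le2t_0$. Let $\chi$ be smooth and even, with values in $[0,1]$, equal to one on $[-t_0,t_0]$ and to zero outside $[-2t_0,2t_0]$. It is the Fourier transform of a real, rapidly decreasing function $k$. Split $P_n$ into low and high frequencies,
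$$P_n=\tilde P_n+R_n,\qquad \tilde P_n=P_n*k,$$
and let $\tilde D_n$ be $D_n$ with $\tilde P_n$ in place of $P_n$. By (2.1) and (2.3), both $\sum D_n$ and $\sum\tilde D_n$ converge absolutely.

**Lemma 2.** *Let $I$ range over all bounded intervals, including single points.*

*(i) Under* (C2), $\sum_n\sup_I|R_n(I)|<\infty$.

*(ii) Under* (C1), $\sup_I\big|\sum_{n\ge a/\varepsilon^2}R_n(I\pm n\varepsilon)\big|\to0$ *as $\varepsilon\to0$, for each $a>0$.*

**Proof:** We use Esseen's smoothing inequality (Petrov, 1975, Ch. V). If $\nu$ is a finite measure, and $\nu'$ is a finite signed measure with the same total mass and a density bounded by $D$, then for all $T>0$
$$\sup_I|\nu(I)-\nu'(I)|\le C\int_0^T\frac{|\hat\nu(t)-\hat\nu'(t)|}{t}\,dt+\frac{CD}{T}. \tag{2.5}$$

Put $\rho(t)=\{1-|f(t)|^2\}^{1/2}$. This is the $L^2$ norm of $\{1-e^{it(X_1-X_2)}\}/\sqrt2$, so it is even and subadditive. Also $\rho(t)\ge|t|/2$ for $|t|\le t_0$. Define
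$$\ell(T)=\min_{t_0\le t\le T}\rho(t),\qquad \omega_n=\int_{t_0}^\infty e^{-n\ell(T)^2/16}\,\frac{dT}{T^2}.$$
The key estimate is
$$\int_{t_0}^{1/\omega_n}|f(t)|^n\,\frac{dt}{t}\le C\,\frac{\omega_n}{\sqrt n}. \tag{2.6}$$

To prove it, note that $1/t=\int_t^\infty T^{-2}dT\le\omega_ne^{n\rho(t)^2/16}$ for $t\ge t_0$. Fix $\delta>0$ and put $\tau=e^{-n\delta^2/4}/\omega_n$. Every $t\ge t_0$ with $\rho(t)\le2\delta$ then satisfies $t\ge\tau$. In particular the level set
$$E_\delta=\{t\in[t_0,1/\omega_n]:\rho(t)\le\delta\}$$
lies in $[\tau,\infty)$. If two of its points are at distance $v<\tau$, then $\rho(v)\le2\delta$. This forces $v<t_0$, and hence $v\le4\delta$. Thus $E_\delta$ has measure at most $4\delta$ in each interval $[j\tau,(j+1)\tau)$, and
$$\int_{E_\delta}\frac{dt}t\le\sum_{1\le j\le1/(\tau\omega_n)}\frac{4\delta}{j\tau}\le4\delta\,\omega_ne^{n\delta^2/4}(1+n\delta^2/4).$$
Since $|f|^n\le e^{-n\rho^2/2}=\int_\rho^\infty n\delta e^{-n\delta^2/2}d\delta$, integration over $\delta$ gives (2.6).

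For (i), the density of $\tilde P_n$ is $O(n^{-1/2})$ by (2.4). Taking $T=1/\omega_n$ in (2.5) gives $\sup_I|R_n(I)|\le C\omega_n/\sqrt n$. Moreover
$$\sum_n\frac{\omega_n}{\sqrt n}\le C\int_{t_0}^\infty\frac{dT}{T^2\ell(T)},$$
which is finite under (C2).

For (ii), note that (C1) excludes lattice distributions, so that $\ell>0$ and $T\ell(T)\to\infty$. Given $L$, choose $T_0$ with $\ell(T)\ge L/T$ for $T\ge T_0$. Then
$$\omega_n\le t_0^{-1}e^{-n\ell(T_0)^2/16}+C/(L\sqrt n),$$
and so $\omega_n=o(n^{-1/2})$.

Let $M=\lceil a/\varepsilon^2\rceil$ and $T=K/\varepsilon$, with $K$ fixed. Then $T\le1/\omega_M$ for small $\varepsilon$. Apply (2.5) with $\nu$ the sum of the distributions of $S_n\mp n\varepsilon$ over $M\le n\le M'$, and with $\nu'=\nu*k$. By (2.3) we may take $D=C/\varepsilon$. On $[t_0,T]$ we have $\sum_{n\ge M}|f|^n\le2|f|^M/\ell(T)^2$. Using (2.6) and letting $M'\to\infty$, we find that the supremum in (ii) is at most
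$$C\,\omega_MM^{-1/2}\,\ell(T)^{-2}+C/K.$$
The first term is $o(\varepsilon^2)\,o(\varepsilon^{-2})$, and $K$ is arbitrary. □

The low frequencies require no smoothness at all.

**Lemma 3.** *Assume* (M). *If $\varepsilon\to0$ and $N\ge1$ varies so that $N\varepsilon^2\to a\in[0,\infty)$, then $\sum_{n\ge N}\tilde D_n\to\lambda_a$.*

**Proof:** Fourier inversion gives
$$\tilde D_n=\frac1\pi\int\chi f^n\,\frac{\sin(nt\varepsilon)-e^{-itb}\sin((n+c)t\varepsilon)}{t}\,dt=bU_n+V_n, \tag{2.7}$$
where
$$U_n=-\frac1\pi\int\chi\,\operatorname{Im}(f^n)\sin(nt\varepsilon)\,dt,\qquad V_n=\frac1\pi\int\chi f^n\{\alpha\sin(nt\varepsilon)-\beta\cos(nt\varepsilon)\}\,dt .$$
The functions $\alpha$ and $\beta$ do not depend on $n$:
$$\alpha(t)=\frac{1-e^{-itb}\cos(ct\varepsilon)}{t}-ib=\tfrac12b^2t+O(t^2+|t|\varepsilon^2),$$
$$\beta(t)=e^{-itb}\,\frac{\sin(ct\varepsilon)}t=c\varepsilon+O(|t|\varepsilon).$$
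Here $U_n$ is the difference between the densities of $\tilde P_n$ at $-n\varepsilon$ and at $n\varepsilon$. Thus $\sum U_n$ and $\sum V_n$ also converge absolutely. We consider three ranges of $v=\varepsilon\sqrt n$.

*Small $v$.* On the support of $\chi$,
$$|\operatorname{Im}f^n|\le n|f|^{n-1}|\operatorname{Im}f|\le Cn|t|^3e^{-nt^2/4}.$$
Together with $|\sin(nt\varepsilon)|\le n|t|\varepsilon$, this gives $|U_n|+|V_n|\le C\varepsilon n^{-1/2}$ for all $n$. The terms with $v\le v_1$ therefore contribute at most $Cv_1$.

*Moderate $v$.* Substitute $t=y/\sqrt n$. Then $f^n\to e^{-y^2/2}$, and (M) gives $\sqrt n\operatorname{Im}f^n\to-\frac16\gamma y^3e^{-y^2/2}$. Use dominated convergence, the identity $\int e^{-y^2/2}\cos(vy)\,dy=2\pi\phi(v)$, and the derivatives of this identity in $v$. The result is
$$nU_n=\tfrac13\gamma(3v-v^3)\phi(v)+o(1),\qquad nV_n=(b^2-2c)\,v\phi(v)+o(1),$$
uniformly for $v$ in an interval $[v_1,v_2]\subset(0,\infty)$. The sum over this range is a Riemann sum, with limit
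$$2\int_{v_1}^{v_2}\{b^2-2c+\tfrac13\gamma b(3-v^2)\}\phi(v)\,dv .$$
The same integral over $(\sqrt a,\infty)$ equals $\lambda_a$.

*Large $v$.* It remains to show that the sum over $n\ge M=\lceil v_2^2/\varepsilon^2\rceil$ is $O(1/v_2)+o(1)$, for $v_2\ge1$. Put $f_0(t)=e^{-t^2/2}$. For $0<|t|\le2t_0$, let $z$ lie in the convex hull of $f(t)$, $\overline{f(t)}$ and $f_0(t)$. Then $|z|\le e^{-t^2/4}$ and $|1-z|\le t^2/2$.

The number $|1-ze^{\pm it\varepsilon}|$ is at least $1-|z|$, and at least $|t|\varepsilon/2-t^2/2$. Also $|1-rw|\ge|1-w|/2$ whenever $|w|\le1$ and $0<r\le1$. Hence
$$|1-rze^{\pm it\varepsilon}|\ge C^{-1}(t^2+|t|\varepsilon),\qquad 0<r\le1. \tag{2.8}$$
The geometric series $G(z)=\sum_{n\ge M}(rze^{\pm it\varepsilon})^n$ consequently satisfies
$$|G'(z)|\le C\,\Gamma(t),\qquad \Gamma(t)=e^{-Mt^2/4}\Big(\frac M{|t|\varepsilon}+\frac1{t^2\varepsilon^2}\Big),$$
uniformly in $r$. We insert the factor $r^n$, sum under the integral sign, and let $r\uparrow1$ by Abel's theorem. Since $|f-\bar f|\le C|t|^3$, this gives
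$$\Big|\sum_{n\ge M}U_n\Big|\le C\int|t|^3\,\Gamma(t)\,dt\le C/v_2 .$$

Let $V_n^0$ be $V_n$ with $f_0$ in place of $f$. The function $\delta(t)=|f(t)-f_0(t)|/t^2$ is bounded and tends to zero with $t$. Since $|\alpha|+|\beta|\le C(|t|+\varepsilon)$, the same argument gives
$$\Big|\sum_{n\ge M}(V_n-V_n^0)\Big|\le C\int(|t|+\varepsilon)\,t^2\delta(t)\,\Gamma(t)\,dt\le C\int\delta(y/\sqrt M)(1+|y|)^2e^{-y^2/4}\,dy\to0 .$$
Finally, up to $O(e^{-nt_0^2/2})$, $V_n^0$ is the value of $D_n$ for normal data, namely
$$2\Phi(v)-\Phi\Big(v+\frac{c\varepsilon+b}{\sqrt n}\Big)-\Phi\Big(v+\frac{c\varepsilon-b}{\sqrt n}\Big).$$
For $v\ge1$ this is $O(\varepsilon^{-1}n^{-3/2})$ by Taylor's formula. Its sum over $n\ge M$ is $O(1/v_2)$. □

We can now give the exact condition.

**Proposition 1.** *Assume* (M). *The following are equivalent:*

*(i) condition* (C1) *holds;*

*(ii) $\Delta_{\varepsilon,\lceil a/\varepsilon^2\rceil}(b,c)\to\lambda_a$ for all $a>0$ and all $b,c$;*

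*(iii) there is a choice of $N=N(\varepsilon)$, with $N\varepsilon^2\to0$, such that $\Delta_{\varepsilon,N}(b,c)\to\lambda_0$ for all $b,c$.*

*More precisely, suppose that* (C1) *fails, and let $N(\varepsilon)\ge1$ be any choice with $N\varepsilon^2\to a\in[0,\infty)$. Then $\Delta_{\varepsilon,N}(b,c)\to\lambda_a$ fails for some $c>0$ and a set of $b$ of positive Lebesgue measure.*

**Proof:** Under (C1), statement (ii) follows from (2.1), Lemma 2(ii) and Lemma 3. By a diagonal argument, Lemma 2(ii) remains true when $a=a(\varepsilon)$ tends to zero slowly enough. This choice does not involve $b$ or $c$, so (iii) follows too.

It remains to prove the last assertion. Suppose that $1-|f(t)|\le K_0/t^2$ along a sequence $t\to\infty$. Fix a large $K$, and for each $t$ in the sequence choose $\varepsilon$ with
$$K\le t\varepsilon<K+2\pi,\qquad f(t)e^{-it\varepsilon}=|f(t)|.$$
We shall see that $Z_n=S_n-n\varepsilon$ then seldom visits the set
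$$B=\{x\in[0,2]:\cos tx\le0\}.$$

Our choice of $\varepsilon$ gives $\mathrm E(1-\cos tZ_n)=1-|f(t)|^n\le nK_0\varepsilon^2/K^2$. Split $Z_n$ into two independent halves and use
$$1-\cos(x+y)\le2(1-\cos x)+2(1-\cos y).$$
In each of the two resulting terms, apply (2.4) to the half that does not appear in the cosine. This yields
$$\Pr\{Z_n\in B\}\le\mathrm E\big[(1-\cos tZ_n)\,I\{0\le Z_n\le2\}\big]\le C\sqrt n\,\varepsilon^2/K^2,$$
where the case $n=1$ needs no splitting. Let $\nu$ be the sum of the distributions of $Z_n$ over $n\ge N$. Using the last bound for $n\le K/\varepsilon^2$, and (2.2) for larger $n$, we get $\varepsilon\nu(B)\le CK^{-1/2}$ with $C$ independent of $K$. Put $\mu=2\{1-\Phi(\sqrt a)\}$, and fix $K$ so large that $\varepsilon\nu(B)\le\mu/8$.

Let $\eta=\pi/\{4(K+2\pi)\}$ and $J_b=[b+\varepsilon,\,b+\varepsilon+2\eta\varepsilon)$. The length of $J_b$ is at most a quarter of the period of $\cos tx$. The set $B'$ of $b\in[0,1]$ with $J_b\subset B$ therefore has measure at least $\frac14-o(1)$. By Fubini's theorem,
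$$\int_{B'}\nu(J_b)\,db\le2\eta\varepsilon\,\nu(B)\le\eta\mu/4. \tag{2.9}$$
On the other hand, the definition of $D_n$ gives the identity
$$\nu(J_b)=\Delta_{\varepsilon,N}(b,1)-\Delta_{\varepsilon,N}(b+\eta\varepsilon,1+\eta).$$
Suppose that $\Delta_{\varepsilon,N}\to\lambda_a$ for almost all $b$, both for $c=1$ and for $c=1+\eta$. The convergence then holds in measure on bounded sets. Since $\lambda_a$ is continuous in $b$, the shift by $\eta\varepsilon$ does not affect this. Thus $\nu(J_b)\to2\eta\mu$ in measure on $[0,1]$. The lower limit of the integral in (2.9) is then at least $\eta\mu/2$, a contradiction. □

The next result covers the whole sequence of estimates.

**Proposition 2.** *Assume* (M) *and* (C2). *Then $\sum_n\sup_x\Pr\{S_n=x\}<\infty$, and*
$$\lim_{\varepsilon\to0}\Delta_{\varepsilon,1}(b,c)=\lambda_0+\sum_{n\ge1}\big[\Pr\{S_n=0\}-\Pr\{S_n=b\}\big]. \tag{2.10}$$
*Moreover $\Delta_{\varepsilon,N}\to\lambda_0$ whenever $N\to\infty$ and $N\varepsilon^2\to0$.*

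**Proof:** Since $\tilde P_n$ has a density, $R_n\{x\}=\Pr\{S_n=x\}$. The first claim therefore follows from Lemma 2(i). The same lemma bounds $|D_n-\tilde D_n|$ by a summable sequence that does not depend on $\varepsilon$. For fixed $n$, $D_n-\tilde D_n\to R_n\{0\}-R_n\{b\}$. Dominated convergence and Lemma 3 give both limits. □

**Remark.** For all but countably many $b$, the limit in (2.10) differs from $\lambda_0$ by a constant. Such a constant cancels in the proof of Proposition 1, so (C1) is necessary for (2.10) as well. □

## 3. Some applications.

*3A. Data with a density.* Cramér's condition holds here and there are no atoms. Under (M), the limit (1.1) is therefore exact for the count over all sample sizes.

For instance, consider estimating a normal variance by the sum of squared residuals divided by $m-1+c$, where $m$ is the sample size. For relative errors this amounts to estimating the mean of $\chi^2_1$ variables, and $\lambda_0=\frac12c^2-\frac23c$. The optimality of the denominator $m-\frac13$, found by Hjort and Fenstad (1995), thus holds with every $m\ge2$ counted.

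Symmetric data need only a finite variance. The $t$ distribution with three degrees of freedom is one example that is now covered.

*3B. Data with few atoms.* Let $\|x\|$ be the distance from $x$ to the nearest integer. Suppose that $X_1$ takes three values $x_0,x_1,x_2$, and put $\theta_j=(x_j-x_0)/(x_1-x_0)$. By Dirichlet's theorem, $\|q\theta_2\|\le1/q$ for infinitely many integers $q$. At $t=2\pi q/|x_1-x_0|$ we then have $1-|f(t)|=O(t^{-2})$, so (C1) fails.

Hence (1.1) and (1.2) fail, for suitable $(c,d)$, for every three-point distribution. This includes non-lattice ones, such as any distribution on $\{0,1,\sqrt2\}$. The Lemma and Propositions of Hjort and Fenstad (1995) therefore need a stronger hypothesis than the one stated there. Note that $d$ can be made zero by shifting the data.

Four atoms are typically enough. If $x_0,\ldots,x_3$ are atoms and $y=t(x_1-x_0)/2\pi$, then
$$1-|f(t)|^2\ge C^{-1}\big(\|y\|^2+\|y\theta_2\|^2+\|y\theta_3\|^2\big).$$
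By the Borel–Cantelli lemma, almost every pair $(\theta_2,\theta_3)$ satisfies $\max_j\|q\theta_j\|\ge q^{-2/3}$ for all large $q$. If $q$ is the integer nearest to $y$, then $\|q\theta_j\|\le\|y\theta_j\|+|\theta_j|\,\|y\|$. It follows that $1-|f(t)|\ge C^{-1}t^{-4/3}$ for large $t$, and (C2) holds.

*3C. Data on the dyadic rationals.* One might hope that (C1) is enough for the full count. The following result shows that it is not, and locates the threshold.

**Proposition 3.** *Let $L$ be positive and non-decreasing on $[1,\infty)$, with $L(t)/\sqrt t$ non-increasing. Consider the condition*
$$1-|f(t)|\ge L(t)^2/t^2\quad\text{for all large }t. \tag{3.1}$$
*If $\int_1^\infty dt/\{tL(t)\}<\infty$, then* (3.1) *implies* (C2). *If the integral diverges, there is a bounded symmetric distribution satisfying* (3.1) *for which $\limsup_{\varepsilon\to0}\Delta_{\varepsilon,1}(b,c)=\infty$ whenever $b$ is irrational and $-1<c\le0$.*

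**Proof:** The first claim holds because (3.1) excludes lattice distributions and $L(t)/t$ is decreasing.

For the second, put $p_j=40L(2^j)^24^{-j}$, so that $p_{j+1}\le p_j/2$. Choose $j_0\ge1$ with $\sum_{j\ge j_0}p_j\le\frac12$. Give mass $p_j/2$ to each of $\pm2^{-j}$ for $j\ge j_0$, and put the remaining mass at zero. Then $f\ge0$ and $\sigma\le1$; we do not rescale in this proof. For $2^{j-1}<t\le2^j$ with $j\ge j_0$,
$$1-f(t)\ge p_j(1-\cos\tfrac12)\ge L(t)^2/t^2,$$
which is (3.1).

Let $n\le1/p_j$. With probability at least $(1-p_j)^n\ge\frac14$, the first $n$ observations all lie in $2^{-j}\mathbb Z$. Also $\Pr\{|S_n|>3\sqrt n\}\le\frac19$. Hence $S_n$ has an atom of mass at least $C^{-1}2^{-j}n^{-1/2}$. Since $f\ge0$, the inversion formula for atoms shows that the atom at zero is the largest. Summing over the disjoint ranges $1/(2p_j)<n\le1/p_j$ gives
$$\sum_n\Pr\{S_n=0\}\ge C^{-1}\sum_{j\ge j_0}1/L(2^j)=\infty .$$

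As $\Delta_{\varepsilon,1}(b,c)$ is non-increasing in $c$, it suffices to treat $c=0$. Replace the tolerance by $u\varepsilon$, and average $D_n$ with respect to $ue^{-u^2/2}du$ on $(0,\infty)$. With $Z$ standard normal, the result is
$$\mathrm Ee^{-S_n^2/(2n^2\varepsilon^2)}-\mathrm Ee^{-(S_n-b)^2/(2n^2\varepsilon^2)}=\mathrm E\Big[f\Big(\frac Z{n\varepsilon}\Big)^n\Big(1-\cos\frac{bZ}{n\varepsilon}\Big)\Big]\ge0 .$$
For irrational $b$ this tends to $\Pr\{S_n=0\}$ as $\varepsilon\to0$.

At any tolerance $\varepsilon'$ we have $\sum_n|D_n|\le C(1+1/\varepsilon')$. For small $\varepsilon'$ this is Lemma 1, and otherwise it follows from the Hsu–Robbins theorem. We may therefore interchange summation and averaging, and Fatou's lemma shows that the average of $\Delta_{u\varepsilon,1}(b,0)$ tends to infinity. This is impossible if $\Delta_{\varepsilon,1}(b,0)$ is bounded above near $\varepsilon=0$. □

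The choice $L(t)=2+\log t$ gives a distribution for which (1.2) holds for every $a>0$, while the difference for the full count is unbounded.

## 4. Lattice distributions.

By Proposition 1, the formulae (1.1) and (1.2) fail for every lattice distribution. We first show how large the failure can be, and then in what sense (1.1) survives.

*4A. A rational mean.* When the lattice is placed rationally with respect to the mean, $\bar X_n$ can hit its target exactly. This gives it an advantage of a larger order of magnitude.

**Proposition 4.** *Suppose that $\mathrm E|X_1|^3<\infty$ and that $X_1-\xi$ takes values in $h(r/s+\mathbb Z)$. Here $h$ is the maximal span, and $r$ and $s\ge1$ are coprime integers. With $g=h/s$,*
$$\Delta_{\varepsilon,1}(b,c)=\frac{g^{3/2}}{\pi\sigma\sqrt{2\pi\varepsilon}}\sum_{j\ge1}\frac{1-\cos(2\pi jb/g)}{j^{3/2}}+O\Big(\log\frac1\varepsilon\Big). \tag{4.1}$$

**Proof:** The local limit theorem under three moments (Petrov, 1975, Ch. VII) states that
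$$P_n\{x\}=hn^{-1/2}\phi(x/\sqrt n)+O(1/n),$$
uniformly for $x$ in $\Lambda_n=h(nr/s+\mathbb Z)$. By (2.1), $D_n$ involves a bounded number of atoms, all within a bounded distance of $\pm n\varepsilon$. Hence
$$D_n=w(n)\,hm_n+O(1/n),\qquad w(y)=y^{-1/2}\phi(\varepsilon\sqrt y),$$
where the bounded integer $m_n$ is $D_n$ with $P_n$ replaced by counting measure on $\Lambda_n$. By (2.2), the terms with $n>\varepsilon^{-4}$ contribute $O(1)$. Thus $\Delta_{\varepsilon,1}=\sum_nw(n)hm_n+O(\log(1/\varepsilon))$.

Define the bounded periodic function
$$\psi(x)=g\big[\#\{g\mathbb Z\cap(-x,x)\}-\#\{g\mathbb Z\cap(b-x,b+x)\}\big].$$
Group the sample sizes into blocks $is<n\le(i+1)s$. Within a block, the sets $\Lambda_n$ partition $g\mathbb Z$. Call a block regular if the interval $[is\varepsilon,(i+1)s\varepsilon]$ is at distance more than $|c|\varepsilon$ from $g\mathbb Z\cup(\pm b+g\mathbb Z)$. For a regular block, $\sum hm_n=s\psi(x)$ for every $x$ in that interval.

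Each stretch of $1/\varepsilon$ sample sizes meets a bounded number of irregular blocks. Their total weight is therefore $O(1+\sum_{j\ge1}w(j/\varepsilon))=O(1)$. Since $w$ is decreasing, its variation within blocks also costs only $O(1)$. This gives
$$\Delta_{\varepsilon,1}=\int_0^\infty w(y)\psi(y\varepsilon)\,dy+O(\log(1/\varepsilon)).$$

Away from its jumps, $\psi$ has the boundedly convergent Fourier series
$$\psi(x)=\frac{2g}\pi\sum_{j\ge1}\frac{1-\cos(2\pi jb/g)}{j}\,\sin\frac{2\pi jx}g .$$
Uniformly for $\omega\ge2\pi/g$,
$$\int_0^\infty w(y)\sin(\omega\varepsilon y)\,dy=\operatorname{Im}\,(\varepsilon^2-2i\omega\varepsilon)^{-1/2}=\frac{1+O(\varepsilon)}{2\sqrt{\omega\varepsilon}} .$$
Termwise integration gives (4.1). □

*4B. A randomised tolerance.* If the tolerance is blurred, no smoothness condition is needed.

**Proposition 5.** *Assume only* (M). *Let $\varpi$ be an infinitely differentiable probability density with compact support in $(0,\infty)$. If $N\varepsilon^2\to0$ and $N\ge\varepsilon^{-1-\eta}$ for some $\eta>0$, then*
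$$\int\Delta_{u\varepsilon,N}(b,c)\,\varpi(u)\,du\to\lambda_0 .$$

**Proof:** Lemma 3 holds along any sequence of pairs $(\varepsilon,N)$. It therefore applies uniformly in $u$ and gives the limit $\lambda_0$ for the low frequencies.

The function $W(x)=\int\sin(ux)\varpi(u)\,du$ is $O(|x|^{-j})$ for every $j$. By Parseval's identity, the average of $D_n-\tilde D_n$ is
$$\frac1\pi\int(1-\chi)f^n\,\frac{W(nt\varepsilon)-e^{-itb}W((n+c)t\varepsilon)}{t}\,dt=O((n\varepsilon)^{-j}).$$
The sum over $n\ge N$ is $O(\varepsilon^{\eta(j-1)-1})$, which tends to zero when $j$ is large. □

*4C. A binomial probability.* Let $Y_n$ be binomial $(n,p)$, and let $p_n^*=(Y_n+\frac23)/(n+\frac43)$. Here $c=\frac43$ and $b=\frac43(p-\frac12)$, so that $\lambda_0=-\frac83$ for every $p$. Hjort and Fenstad (1995) suggested that $p_n^*$ saves this many misses over $Y_n/n$, but left the lattice corrections unresolved.

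Proposition 5 shows that the suggestion is correct, for every $p\in(0,1)$, when the tolerance is randomised and the count starts as described there. For the full count at a fixed tolerance the comparison can be reversed. If $p=r/s$ in lowest terms, then $g=1/s$ and $b/g=\frac23(2r-s)$. When $r+s$ is not divisible by three, (4.1) gives
$$\Delta_{\varepsilon,1}\sim\frac{3(1-3^{-3/2})\,\zeta(3/2)}{2\pi s^{3/2}\{2\pi p(1-p)\}^{1/2}}\;\varepsilon^{-1/2}.$$
At $p=\frac13$, for example, $p_n^*$ makes about $0.164\,\varepsilon^{-1/2}$ *more* misses than $Y_n/n$ on average.

## 5. The risk function itself.

So far only differences of expected counts have been considered. With a fourth moment, the same decomposition gives each expected count separately. Let $\kappa=\mathrm E(X_1-\xi)^4/\sigma^4-3$.

**Proposition 6.** *If $\mathrm EX_1^4<\infty$ and* (C2) *holds, then*
$$\mathrm EQ_{\varepsilon,1}(c,d)=\frac{\sigma^2}{\varepsilon^2}-\frac12-\frac\kappa6+\frac{2\gamma^2}9+\lambda_0-\sum_{n\ge1}\Pr\{S_n=b\}+o(1).$$

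**Proof:** By Proposition 2 it suffices to treat $b=c=0$. For normal data the expected count is $\varepsilon^{-2}-\frac12+o(1)$ (Klesov, 1994), and we subtract this case. By Lemma 2(i) and dominated convergence, the high frequencies contribute $-\sum_n\Pr\{S_n=0\}+o(1)$ to the difference. The low frequencies contribute
$$-\frac1\pi\int\chi\,\frac{\operatorname{Re}\{H(f)-H(f_0)\}}{t}\,dt, \tag{5.1}$$
where
$$H(z)=\sum_{n\ge1}z^n\sin(nt\varepsilon)=\frac{z\sin t\varepsilon}{(1-ze^{it\varepsilon})(1-ze^{-it\varepsilon})}.$$
Indeed, for $z$ as in (2.8) and $j=1,2$,
$$|H^{(j)}(rz)|\le C|t|\varepsilon\,(t^2+|t|\varepsilon)^{-j-2}. \tag{5.2}$$
Since $|f-f_0|\le C|t|^3$, this justifies Abel summation under the integral sign.

Expand $H(f)$ about the real point $f_0$, with a second order integral remainder. We have
$$\operatorname{Re}(f-f_0)=\kappa t^4/24+o(t^4),\qquad (f-f_0)^2=-\gamma^2t^6/36+o(t^6).$$
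By (5.2), the integrand in (5.1) is therefore at most $C\varepsilon/(|t|+\varepsilon)^2$ in absolute value.

Put $t=\varepsilon u$ and $z=1-\varepsilon^2x$. For $u\ne0$, the function $\varepsilon^2H$ tends to $u/(x^2+u^2)$, together with its $x$-derivatives, near $x=u^2/2$. Hence
$$\varepsilon^4H'(f_0)\to\frac{16}{u(u^2+4)^2},\qquad \varepsilon^6H''\to\frac{32(3u^2-4)}{u^3(u^2+4)^3},$$
the latter uniformly on the segment from $f_0$ to $f$. By dominated convergence, (5.1) tends to
$$-\frac1\pi\int\Big\{\frac{2\kappa}3\,\frac{u^2}{(u^2+4)^2}-\frac{4\gamma^2}9\,\frac{u^2(3u^2-4)}{(u^2+4)^3}\Big\}\,du .$$
The two rational functions have integrals $\pi/4$ and $\pi/2$, which gives $-\kappa/6+2\gamma^2/9$. □

For the normal variance of 3A, the expected number of relative errors of size at least $\varepsilon$ is thus
$$2/\varepsilon^2-\tfrac{13}{18}+\tfrac12c^2-\tfrac23c+o(1).$$

**Remark.** The function $H$ also shows that the third moment in Proposition 2 is necessary for data bounded below. Suppose that such data satisfy (C2) and have finite variance but infinite third moment. Then, by Fatou's lemma,
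$$-t^{-3}\operatorname{Im}f(t)=t^{-3}\,\mathrm E\{t(X_1-\xi)-\sin t(X_1-\xi)\}\to\infty\quad\text{as }t\to0.$$
Condition (M) was used neither in Lemma 2 nor in the treatment of $V_n$, so $\Delta_{\varepsilon,1}=b\sum U_n+O(1)$. Abel summation, justified by (5.2) and $|f-\bar f|\le t^2$, gives
$$\sum_{n\ge1}U_n=-\frac1\pi\int\chi\operatorname{Im}H(f)\,dt=\frac1\pi\int\chi\,\frac{-\operatorname{Im}f}{t^3}\cdot\frac{t^3\sin(t\varepsilon)\,(1-|f|^2)}{|1-fe^{it\varepsilon}|^2\,|1-fe^{-it\varepsilon}|^2}\,dt .$$
The last fraction is bounded above and below by positive multiples of $\varepsilon t^2/(|t|+\varepsilon)^4$. This kernel has mass of order one, which concentrates at zero as $\varepsilon\to0$. Hence $\Delta_{\varepsilon,1}\to\infty$ for $b>0$, and $\Delta_{\varepsilon,1}\to-\infty$ for $b<0$. □
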